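\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FC}{\mathcal{F}C_b^\infty(\mathcal{D},\Gamma)}
\newcommand{\EG}{\mathcal{E}_\mu^\Gamma}
\newcommand{\Ggc}{\mathcal{G}_{gc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A short proof of the relation between intrinsic and extrinsic
Dirichlet forms for Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \cite{SKR} da Silva, Kondratiev and R\"ockner expressed the intrinsic
pre-Dirichlet form $\EG$ of a Gibbs measure $\mu$ through the extrinsic
gradient, and deduced that $\EG$ is closable under a weak condition on the
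interaction. We give short proofs of both theorems, in their original
generality and directly from the definitions. The first proof looks only at
configurations with at most one point in a small open set. The second needs only
almost everywhere convergence and one integration by parts on the base manifold.
We do not assume the Mecke identity, the Nguyen--Zessin identity or any
closability criterion.
\end{abstract}

\section{Introduction}

In \cite{AKR1} and \cite{AKR2} Albeverio, Kondratiev and R\"ockner lifted the
geometry of a Riemannian manifold $X$ to the space $\Gamma$ of its locally finite
subsets. A function on $\Gamma$ has an \emph{intrinsic} gradient $\nabla^\Gamma$,
obtained by moving the points of a configuration, and an \emph{extrinsic}
gradient $\nabla^P$, obtained by adding a point. For a Poisson measure the
Dirichlet form of the first gradient can be written in terms of the second
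\cite[Section 5]{AKR1}.

Da Silva, Kondratiev and R\"ockner proved such a relation for Gibbs measures
\cite[Theorem 5.1]{SKR} and derived from it the closability of the intrinsic form
\cite[Theorem 6.3]{SKR}. Their argument has three components. The first is the
Nguyen--Zessin identity, quoted from \cite{NZ} and \cite{MMW}. The second consists
of two closability criteria on $X$, quoted from \cite{AR} and \cite{MR92}. The
third is a series of $L^2$-estimates which lift closability from $X$ to $\Gamma$.
An essentially self-contained account is given in \cite[Subsection 6.3]{R}, and
the method was carried further in \cite{MR00} and \cite{KLR}. Another approach to
closability goes through the conditional $n$-particle laws in finite volumes,
see \cite{O}, \cite{DS} and, for processes with a logarithmic derivative,
\cite{SO}.

Our purpose is to reach the same two theorems by a shorter route, see Theorems
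\ref{relation} and \ref{closable}. For the first we use that every point of a
configuration is isolated. This reduces the Nguyen--Zessin identity to a
comparison of the events ``no point in $\Lambda$'' and ``exactly one point in
$\Lambda$'', where it can be read off from the definition of a Gibbs measure.

For the second we transport only a null set from $\Gamma$ to $X$, so that no
estimate is required. The functions $u_n$ on $X$ obtained in this way are merely
known to converge almost everywhere. This suffices, because one can integrate by
parts with the bounded functions $\sin u_n$. A single lemma of this kind replaces
both closability criteria as well as the lifting estimates. The origins of these
devices are recorded in Remarks \ref{rem1} and \ref{rem2}.

\section{Preliminaries and notation}

Let $X$ be a connected, oriented, non-compact smooth Riemannian manifold with
volume measure $m$ and gradient $\nabla^X$. We write $\mathcal{O}_c(X)$ for its
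relatively compact open subsets. Fix a locally integrable Borel function
$\rho:X\to[0,\infty)$ and put $\sigma:=\rho\,m$. The further assumptions on $\rho$
made in \cite{SKR} will not be needed.

A configuration $\gamma\in\Gamma$ is regarded both as a set and as the measure
$\sum_{x\in\gamma}\varepsilon_x$, and $\gamma_A:=\gamma\cap A$. The
$\sigma$-algebra on $\Gamma$ is generated by the maps $\gamma\mapsto\gamma(A)$,
$A\subset X$ Borel. Let $\pi_\sigma$ be the Poisson measure with intensity
$\sigma$. Thus, for $\Lambda\in\mathcal{O}_c(X)$, the number of points in
$\Lambda$ is Poisson distributed with mean $\sigma(\Lambda)$, and given their
number the points are independent with law proportional to $\sigma|_\Lambda$. In
particular,
\begin{equation}\label{poisson}
\int_\Gamma f(\gamma_\Lambda)\,d\pi_\sigma(\gamma)
=e^{-\sigma(\Lambda)}\Big(f(\emptyset)+\int_\Lambda f(\varepsilon_x)\,d\sigma(x)\Big)
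\end{equation}
for every measurable $f\ge0$ which vanishes on configurations with two or more
points. This is all we use about $\pi_\sigma$.

A \emph{potential} is a measurable function $\Phi$ from the finite configurations
to $\R\cup\{+\infty\}$ with $\Phi(\emptyset)=0$. For a relatively compact Borel
set $\Lambda$ put
\[
E^\Phi_\Lambda(\gamma):=
\sum_{\gamma'\subset\gamma\text{ finite},\ \gamma'\cap\Lambda\neq\emptyset}\Phi(\gamma')
\]
if the sum converges absolutely, and $E^\Phi_\Lambda(\gamma):=+\infty$ if it does
not. If $\eta\cap\Lambda=\emptyset$ and $x\in\Lambda$, then
\begin{equation}\label{energy}
E^\Phi_\Lambda(\eta)=0,\qquad
E^\Phi_\Lambda(\eta+\varepsilon_x)=E^\Phi_{\{x\}}(\eta+\varepsilon_x),
\end{equation}
since the first sum is empty and the other two have the same terms.

\begin{definition}
For $\Lambda\in\mathcal{O}_c(X)$, $\xi\in\Gamma$ and measurable
$f:\Gamma\to[0,\infty]$ let
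\[
\Pi_\Lambda f(\xi):=\frac1{Z_\Lambda(\xi)}\int_\Gamma
\big(f\,e^{-E^\Phi_\Lambda}\big)(\xi_{X\setminus\Lambda}+\gamma_\Lambda)\,d\pi_\sigma(\gamma).
\]
Here $Z_\Lambda(\xi)\ge e^{-\sigma(\Lambda)}$ is the value of the integral for
$f=1$, and $\Pi_\Lambda f(\xi):=0$ if $Z_\Lambda(\xi)=\infty$. The set
$\Ggc(\sigma,\Phi)$ of \emph{grand canonical Gibbs measures} consists of the
probability measures $\mu$ on $\Gamma$ with
\begin{equation}\label{dlr}
\int_\Gamma\Pi_\Lambda f\,d\mu=\int_\Gamma f\,d\mu
\qquad\text{for all such $\Lambda$ and $f$.}
\end{equation}
We write $\mu\in\Ggc^1(\sigma,\Phi)$ if moreover
$\int\gamma(K)\,d\mu(\gamma)<\infty$ for every compact $K\subset X$.
\end{definition}

Finally, let $\sigma_\gamma:=\rho_\gamma\,m$, where
\[
\rho_\gamma(x):=e^{-E^\Phi_{\{x\}}(\gamma+\varepsilon_x)}\rho(x)
\qquad\text{for }x\notin\gamma .
\]
The values of $\rho_\gamma$ on the countable set $\gamma$ play no role, and we
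take them to be $0$. The function $(\gamma,x)\mapsto\rho_\gamma(x)$ is finite and
jointly measurable.

\section{Intrinsic geometry on configuration space}

Let $\mathcal{D}:=C_0^\infty(X)$. The space $\FC$ consists of the functions
\begin{equation}\label{cylinder}
F(\gamma)=g_F(\langle\varphi_1,\gamma\rangle,\dots,\langle\varphi_N,\gamma\rangle),
\qquad\varphi_i\in\mathcal{D},\ g_F\in C_b^\infty(\R^N),
\end{equation}
where $\langle\varphi,\gamma\rangle:=\int\varphi\,d\gamma$. Differentiating $F$
with respect to the position of a point $x\in\gamma$ gives the intrinsic gradient
of \cite{AKR1},
\[
\nabla^\Gamma F(\gamma;x)=\sum_{i=1}^N
\partial_ig_F(\langle\varphi_1,\gamma\rangle,\dots,\langle\varphi_N,\gamma\rangle)\,
\nabla^X\varphi_i(x)\in T_xX .
\]
It is bounded and vanishes for $x$ outside a compact set. So for
$\mu\in\Ggc^1(\sigma,\Phi)$ the \emph{intrinsic pre-Dirichlet form}
\[
\EG(F,G):=\int_\Gamma\sum_{x\in\gamma}
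\langle\nabla^\Gamma F(\gamma;x),\nabla^\Gamma G(\gamma;x)\rangle_{T_xX}\,d\mu(\gamma)
\]
is finite for all $F,G\in\FC$.

\section{Extrinsic geometry on configuration space}

The extrinsic, or Poissonian, gradient of $F\in\FC$ is
\[
\nabla^PF(\gamma,x):=F(\gamma+\varepsilon_x)-F(\gamma).
\]
Formula \eqref{cylinder} defines $F(\gamma+\varepsilon_x)$ for every $x\in X$, as
a smooth function of $x$. By the chain rule,
\begin{equation}\label{chain}
\nabla^X\nabla^PF(\gamma,x)=\nabla^X_xF(\gamma+\varepsilon_x)
=\nabla^\Gamma F(\gamma+\varepsilon_x;x),\qquad x\notin\gamma .
\end{equation}

\section{Relation between the two Dirichlet forms}

\begin{theorem}[{\cite[Theorem 5.1]{SKR}}]\label{relation}
If $\mu\in\Ggc^1(\sigma,\Phi)$ and $F,G\in\FC$, then
\[
\EG(F,G)=\int_\Gamma\int_X
\langle\nabla^X\nabla^PF,\nabla^X\nabla^PG\rangle(\gamma,x)\,
e^{-E^\Phi_{\{x\}}(\gamma+\varepsilon_x)}\,d\sigma(x)\,d\mu(\gamma).
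\]
\end{theorem}

By polarization it suffices to treat $F=G$. As in \cite{SKR}, formula
\eqref{chain} shows that the assertion is then the case
$h(\gamma,x)=|\nabla^\Gamma F(\gamma;x)|^2$ of the Nguyen--Zessin identity. This
identity carries the content of the theorem, and we now prove it.

\begin{proposition}\label{nz}
If $\mu\in\Ggc(\sigma,\Phi)$ and $h:\Gamma\times X\to[0,\infty]$ is measurable,
then
\begin{equation}\label{gnz}
\int_\Gamma\sum_{x\in\gamma}h(\gamma,x)\,d\mu(\gamma)
=\int_\Gamma\int_Xh(\gamma+\varepsilon_x,x)\,d\sigma_\gamma(x)\,d\mu(\gamma).
\end{equation}
\end{proposition}

\begin{proof}
Both sides involve $h$ only on $\{(\gamma,x):x\in\gamma\}$. The points of a
configuration are isolated, so this set is the union of the sets
\[
S_\Lambda:=\{(\gamma,x):\gamma\cap\Lambda=\{x\}\},
\]
where $\Lambda\in\mathcal{O}_c(X)$ runs through a countable base of $X$. Each
$S_\Lambda$ is measurable, being the graph of a measurable map on
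$\{\gamma(\Lambda)=1\}$. Making the union disjoint and splitting $h$ accordingly,
we may assume that $h$ vanishes outside a single $S_\Lambda$.

Write \eqref{gnz} as $\int f\,d\mu=\int g\,d\mu$, where $f(\gamma)$ is the sum on
the left and $g(\gamma)$ is the inner integral on the right. Then $f(\gamma)=0$
unless $\gamma(\Lambda)=1$, and $g(\gamma)=0$ unless $\gamma(\Lambda)=0$. Let
$Z_\Lambda(\xi)<\infty$, and put $\eta:=\xi_{X\setminus\Lambda}$ and
$c:=e^{-\sigma(\Lambda)}/Z_\Lambda(\xi)$. By \eqref{poisson} and \eqref{energy},
\[
\Pi_\Lambda f(\xi)
=c\int_\Lambda h(\eta+\varepsilon_x,x)\,
e^{-E^\Phi_{\{x\}}(\eta+\varepsilon_x)}\,d\sigma(x)
=c\,g(\eta)=\Pi_\Lambda g(\xi).
\]
If $Z_\Lambda(\xi)=\infty$, both ends are $0$. Now apply \eqref{dlr}. This proves
the proposition, and with it Theorem \ref{relation}.
\end{proof}

\begin{remark}\label{rem1}
The usual derivations of \eqref{gnz} allow arbitrarily many points in $\Lambda$.
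They apply the Mecke identity (\cite{NZ}, \cite{MMW}; see \cite{CKL} for a concise
version in a related setting), or they symmetrize and re-index the Poisson series
(see \cite[Subsection 1.5]{D} for finite volume). They then split the energy of
the added point off the total energy. A direct proof which starts from a monotone
class reduction is given in \cite[Subsection 6.3]{R}. None of these steps occurs
above, and the Mecke identity comes out as the case $\Phi=0$. The idea of
comparing one point with no point in a set, given the exterior configuration, is
borrowed from the theory of conditional intensities of Papangelou \cite{P} and
Kallenberg \cite{K}.
\end{remark}

\section{Closability of the intrinsic form}

Let $M$ be $X$ or $\R$, with volume measure $m$. A Borel function
$w:M\to[0,\infty)$ satisfies \emph{Hamza's condition} if
\begin{equation}\tag{H}
w=0\quad\text{$m$-a.e.\ outside the union of all open $U$ with }
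\int_U\frac{dm}{w}<\infty ,
\end{equation}
where $1/0:=\infty$. A Borel function $w:\R^d\to[0,\infty)$ satisfies (H$'$) if,
for each $i\le d$, its restriction to almost every line parallel to the $i$-th
axis satisfies (H). These are the conditions in Theorems 6.2 and 6.1 of
\cite{SKR}, respectively. (The latter exempts the lines on which $w=0$ a.e., but
there (H) holds trivially.)

\begin{lemma}\label{sine}
Let $w$ satisfy {\rm(H)} on $M$, or {\rm(H$'$)} on $M=\R^d$. Let $u_n\in C^1(M)$,
and let $v$ be a measurable vector field such that
\begin{equation}\label{hyp}
u_n\to0\quad wm\text{-a.e.},\qquad
\int_M\sum_n|\nabla u_n-v|^2\,w\,dm<\infty .
\end{equation}
Then $v=0$ $wm$-a.e.
\end{lemma}

\begin{proof}
Assume (H), and let $U$ be open with $\int_Uw^{-1}dm<\infty$. Then $w>0$ and hence
$u_n\to0$ $m$-a.e.\ on $U$. By the Cauchy--Schwarz inequality,
\[
\Big(\int_U|\nabla u_n-v|\,dm\Big)^2
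\le\int_U\frac{dm}{w}\,\int_U|\nabla u_n-v|^2\,w\,dm\longrightarrow0 .
\]
In particular $v$ is locally integrable on $U$. For every smooth vector field
$\theta$ with compact support in $U$,
\[
\int_U\cos(u_n)\,\langle\nabla u_n,\theta\rangle\,dm
=-\int_U\sin(u_n)\,\operatorname{div}\theta\,dm .
\]
Replacing $\nabla u_n$ by $v$ changes the left side by $o(1)$, and dominated
convergence then gives $\int_U\langle v,\theta\rangle\,dm=0$. So $v=0$ $m$-a.e.\
on $U$. By (H) and second countability, countably many such $U$ cover $M$ up to a
$wm$-null set.

Assume (H$'$). By Fubini's theorem, \eqref{hyp} holds on almost every line
parallel to the $i$-th axis, with $\partial_iu_n$ and $v_i$ in place of
$\nabla u_n$ and $v$. The case just proved, with $M=\R$, gives $v_i=0$ $wm$-a.e.\
for each $i$.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.3]{SKR}}]\label{closable}
Let $\mu\in\Ggc^1(\sigma,\Phi)$. Assume that, for $\mu$-a.e.\ $\gamma$, the
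density $\rho_\gamma$ satisfies {\rm(H)}, or {\rm(H$'$)} if $X=\R^d$. Then
$(\EG,\FC)$ is well defined and closable on $L^2(\mu)$.
\end{theorem}

\begin{proof}
Let $(F_n)$ be an $\EG$-Cauchy sequence in $\FC$ with $F_n\to0$ in $L^2(\mu)$. Put
$d\nu(\gamma,x):=d\sigma_\gamma(x)\,d\mu(\gamma)$. By Theorem \ref{relation}, the
fields $\nabla^X\nabla^PF_n$ converge to some $V$ in the Hilbert space of
$\nu$-square-integrable fields $V(\gamma,x)\in T_xX$, and
$\EG(F_n,F_n)\to\|V\|^2$. We must show that $V=0$.

Pass to a subsequence such that $\sum_n\|\nabla^X\nabla^PF_n-V\|^2<\infty$ and
$F_n\to0$ outside a measurable $\mu$-null set $A$. For
$h(\gamma,x)=\one_A(\gamma)$ the left side of \eqref{gnz} vanishes, so
$\gamma+\varepsilon_x\notin A$ for $\nu$-a.e.\ $(\gamma,x)$. Hence, by Fubini's
theorem and \eqref{chain}, for $\mu$-a.e.\ $\gamma$ condition \eqref{hyp} holds
with
\[
u_n(x):=F_n(\gamma+\varepsilon_x),\qquad v:=V(\gamma,\cdot),\qquad w:=\rho_\gamma .
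\]
Lemma \ref{sine} gives $V=0$ $\nu$-a.e.

Applied to a constant sequence, this shows that $F=0$ $\mu$-a.e.\ implies
$\EG(F,F)=0$. So the form is also well defined on $\mu$-classes.
\end{proof}

\begin{remark}\label{rem2}
The reduction to the measures $\sigma_\gamma$ is the idea of \cite{SKR}. There
the closability criteria on $X$ are applied as they stand, which requires
$\nabla^PF_n(\gamma,\cdot)\to0$ in $L^2(\one_\Lambda\sigma_\gamma)$. This accounts
for the estimates with the weight $(1+\gamma(\Lambda))^{-1}$, the localized forms,
and the Fatou argument which removes the localization. Lemma \ref{sine} makes all
three unnecessary, and it contains the sufficiency of both criteria.

The Cauchy--Schwarz step in the lemma is the classical use of (H), see
\cite[Chapter II, Subsection 2a]{MR92}. That truncation allows $L^2$-convergence
to be replaced by convergence almost everywhere is familiar from extended
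Dirichlet spaces, see \cite[Section 1.5]{FOT} and \cite{S}. Null sets are
transported by \eqref{gnz} in \cite[Lemma 3.3]{KLR}, in order to show that a
related form is well defined.
\end{remark}

\begin{remark}
Like the proofs in \cite{SKR}, ours apply to larger domains. They work unchanged
for all $F\in L^2(\mu)$ of finite energy having a Borel version such that, for
every $\gamma$, the map $x\mapsto F(\gamma+\varepsilon_x)$ extends from
$X\setminus\gamma$ to a $C^1$ function on $X$. In this case \eqref{chain} serves as
the definition of $\nabla^\Gamma F$.
\end{remark}

\end{document}
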